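# Bubbling solutions of the critical Lane–Emden system without Lyapunov–Schmidt reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short variational proof of the two main theorems of Kim and Pistoia on blowing-up solutions of the linearly perturbed critical Lane–Emden system. We minimize a dual energy among functions lying below a movable pointwise barrier. The sharp Hardy–Littlewood–Sobolev inequality gives the energy to the required order, and the minimizer does not touch the barrier. No linearized operator appears. The proof also extends the range $1<p<\frac{N-1}{N-2}$ to $1<p<\frac N{N-2}$.

## 1. Introduction

On a smooth bounded domain $\Omega\subset\mathbb R^N$ consider

$$
\begin{cases}
-\Delta u=|v|^{p-1}v+\varepsilon(\alpha u+\beta_1v)&\text{in }\Omega,\\
-\Delta v=|u|^{q-1}u+\varepsilon(\beta_2u+\alpha v)&\text{in }\Omega,\\
u=v=0&\text{on }\partial\Omega .
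\end{cases}\tag{1}
$$

Throughout, we assume

$$
N\ge8,\qquad 1<p<\frac N{N-2},\qquad \frac1{p+1}+\frac1{q+1}=\frac{N-2}N, \tag{2}
$$

and that the real numbers $\alpha,\beta_1,\beta_2$ satisfy one of

$$
\text{(i) }\beta_1>0;\qquad \text{(ii) }\beta_1=0,\ \alpha>0;\qquad \text{(iii) }\beta_1=\alpha=0,\ \beta_2>0 .
$$

Put $a=\frac{p+1}p$, $b=\frac{q+1}q$ and $\kappa=(N-2)p-2$. Then

$$
\kappa=(N-2)(p+1)-N=\frac{N(p+1)}{q+1},\qquad N-4<\kappa<N-2,\qquad \kappa q=N+2p+2. \tag{3}
$$

### Previous results

Hulshof, Mitidieri and van der Vorst [HMV] proved existence results for (1) by the dual method of Clarke and Ekeland. Guerra [G] described the blow-up of least energy solutions in case (iii) on convex domains. For the related slightly subcritical system, see [G, CK, KM].

Kim and Pistoia [KP, Theorems 1.1 and 1.2] constructed one-bubble solutions in every domain and multi-bubble solutions in dumbbells, for $N\ge8$ and $1<p<\frac{N-1}{N-2}$. The recent paper [GX] quotes their one-bubble theorem in the same range, and we know of no simpler proof than theirs. It is a Lyapunov–Schmidt reduction, which requires:

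- nondegeneracy of the bubble [FKP], a uniform linear theory and a fixed point argument;
- refined asymptotics of the bubble, its derivatives and its nonlinear projection;
- differentiability of a nonlinear Robin function and a boundary gradient estimate from [CK];
- a regularity theorem at the critical exponent.

We use none of these.

### The one result we quote

Let $\Gamma(x)=c_N|x|^{2-N}$ be the fundamental solution of $-\Delta$, and let $Ig=\Gamma*g$. Apart from textbook analysis, we use only the description of the extremals of the sharp Hardy–Littlewood–Sobolev inequality $\|Ig\|_{p+1}\le S\|g\|_b$. It is also the starting point of [KP]. Existence and symmetry are in [Lb, Ln], uniqueness is in [W, HV], and decay is in [HV].

> There are positive continuous radial functions $U,V$ with $U(0)=1$ and
> $$U=I(V^p),\quad V=I(U^q),\quad U\asymp(1+|x|)^{-\kappa},\quad V\asymp(1+|x|)^{2-N},\tag{4}$$
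> such that the extremals are exactly the multiples of the functions $U_{d,y}^q$, $d>0$, $y\in\mathbb R^N$. Here
> $$U_{d,y}=d^{-\frac N{q+1}}U\Big(\frac{\cdot-y}d\Big),\qquad V_{d,y}=d^{-\frac N{p+1}}V\Big(\frac{\cdot-y}d\Big).$$

Set $E=\int U^{q+1}=\int V^{p+1}$. We use the inequality in the form

$$
\|g\|_b^b\le E\ \Longrightarrow\ \|Ig\|_{p+1}^{p+1}\le E,\quad\text{with equality only if } g=\pm U_{d,y}^q. \tag{5}
$$

### Results

Define $\sigma$ and $B>0$ as follows.

| | (i) | (ii) | (iii) |
|---|---|---|---|
| $\sigma$ | $\sigma_1=\frac{N(p-1)}{p+1}$ | $2$ | $\sigma_3=\frac{N(q-1)}{q+1}$ |
| $B$ | $\frac{\beta_1}2\int V^2$ | $\alpha\int UV$ | $\frac{\beta_2}2\int U^2$ |

Since $\sigma_1,\sigma_3>0$ and $\sigma_1+\sigma_3=4$, we have $0<\sigma<4<\kappa$. Put $\mu=\varepsilon^{1/(\kappa-\sigma)}$. This is the blow-up rate of [KP].

We say that solutions $(u_\varepsilon,v_\varepsilon)\in C^2(\overline\Omega)^2$ of (1) *blow up at $k$ points* if there are parameters $(d,\xi)=(d(\varepsilon),\xi(\varepsilon))$, in a fixed compact subset of $(0,\infty)^k\times\{\xi\in\Omega^k:\xi_i\ne\xi_j\text{ for }i\ne j\}$, such that

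$$
|u_\varepsilon|\le C\sum_iU_{\mu d_i,\xi_i},\qquad |v_\varepsilon|\le C\sum_iV_{\mu d_i,\xi_i}, \tag{6}
$$

and the remainders $r=u_\varepsilon-\sum_iU_{\mu d_i,\xi_i}$ and $s=v_\varepsilon-\sum_iV_{\mu d_i,\xi_i}$ satisfy, on $\Omega$ and as $\varepsilon\to0$,

$$
\mu^{\frac N{q+1}}\|r\|_\infty+\mu^{\frac N{p+1}}\|s\|_\infty+\|r\|_{q+1}+\|s\|_{p+1}+\|\Delta r\|_a+\|\Delta s\|_b\to0. \tag{7}
$$

In particular, both components tend to $+\infty$ at the points $\xi_i(\varepsilon)$, and to $0$ uniformly away from them. As in [KP], these points converge along subsequences to $k$ distinct interior points.

**Theorem 1.** *Assume (2) and one of (i)–(iii).*

*(a) For every smooth bounded domain $\Omega$ there is $\varepsilon_0>0$ such that (1) has solutions, for $0<\varepsilon<\varepsilon_0$, which blow up at one point.*

*(b) Let $O_1,\dots,O_l$ be smooth bounded domains with disjoint closures, and let $\Omega_0$ be their union. Fix $L>0$, and let $\Omega_\eta$, $\eta>0$, be smooth domains with*
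$$\Omega_0\subset\Omega_\eta\subset\Omega_0\cup\{(x_1,x')\in\mathbb R\times\mathbb R^{N-1}:|x_1|<L,\ |x'|<\eta\}.$$
*Let $1\le k\le l$. There are $\eta_0,\varepsilon_0>0$ such that, for all $0<\eta<\eta_0$ and $0<\varepsilon<\varepsilon_0$, system (1) in $\Omega_\eta$ has $\binom lk$ distinct solutions which blow up at $k$ points.*

*If $\beta_1,\beta_2\ge0$, the solutions in (a) and (b) can be taken with positive components.*

For $p<\frac{N-1}{N-2}$ this gives [KP, Theorems 1.1 and 1.2]. The range $\frac{N-1}{N-2}\le p<\frac N{N-2}$ is explicitly left aside there.

We deduce Theorem 1 from a general criterion. Let $G_\Omega$ be the Dirichlet Green function, extended by zero. With $m_i=\int U_{d_i,0}^q=d_i^{N/(q+1)}\int U^q$, define

$$
W_\Omega(d,\xi)=\frac1{p+1}\int_{\mathbb R^N}\Big[\sum_i\big(m_i\Gamma(x-\xi_i)\big)^{p+1}-\Big(\sum_im_iG_\Omega(x,\xi_i)\Big)^{p+1}\Big]dx-B\sum_id_i^\sigma. \tag{8}
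$$

The integral converges absolutely; see (14).

**Theorem 2.** *Let $\mathcal O$ be a family of smooth domains contained in a fixed ball. Let $\rho>0$, and let $X_1,\dots,X_k$ be compact sets whose $\rho$-neighbourhoods are disjoint and contained in every $\Omega\in\mathcal O$. Put $X=\prod_iX_i$ and $\mathcal P=(0,\infty)^k\times X$. Suppose that there are a nonempty compact set $Z\subset\operatorname{int}\mathcal P$ and $\gamma>0$ such that*

$$
W_\Omega\ge\inf_ZW_\Omega+\gamma\quad\text{on }\mathcal P\setminus Z,\qquad\text{for all }\Omega\in\mathcal O. \tag{9}
$$

*Then there is $\varepsilon_0>0$ such that, for every $\Omega\in\mathcal O$, system (1) has solutions for $0<\varepsilon<\varepsilon_0$ which blow up at $k$ points. Their parameters satisfy $(d,\xi)\in Z$ and $W_\Omega(d,\xi)-\inf_ZW_\Omega\to0$. All bounds and limits are uniform in $\Omega\in\mathcal O$. If $\beta_1,\beta_2\ge0$, the solutions can be taken positive.*

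### What is new

The main contribution is the proof, which rests on two observations.

1. The dual energy is exactly a constant, plus nonnegative deficits in the Young and Hardy–Littlewood–Sobolev inequalities, plus a remainder; see (16). The remainder alone produces $\mu^\kappa W_\Omega$. Only the sign of the deficits is needed, so nondegeneracy plays no role.
2. A pointwise barrier supplies compactness, boundedness and dominated convergence. The nonlinearity improves decay, so a minimizer lies strictly below the barrier once the barrier is recentred.

The dual formulation is that of [HMV]. Auxiliary pointwise constraints and truncations are familiar from Turkington [T] and del Pino–Felmer [dPF]. We differentiate a maximum by Danskin's argument [D]. Dumbbells were used for the scalar problem in [MP]. Our test function is a dual version of the ansatz of [KP].

## 2. Rescaling and potential estimates

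In Sections 2–4 we work under the hypotheses of Theorem 2. Constants do not depend on $\varepsilon$, $\Omega\in\mathcal O$ or $\xi\in X$.

Let $D=\Omega/\mu$, and replace $(u,v)$ by $\big(\mu^{N/(q+1)}u(\mu\,\cdot),\ \mu^{N/(p+1)}v(\mu\,\cdot)\big)$. Write $s^{\langle r\rangle}=|s|^{r-1}s$. For $z=(u,v)$, system (1) becomes

$$
-\Delta z=(v^{\langle p\rangle},u^{\langle q\rangle})+\mu^\kappa Mz\ \text{ in }D,\qquad z=0\ \text{ on }\partial D, \tag{10}
$$

where

$$
M=\mu^{-\sigma}\begin{pmatrix}\alpha\mu^2&\beta_1\mu^{\sigma_1}\\ \beta_2\mu^{\sigma_3}&\alpha\mu^2\end{pmatrix}.
$$

As $\mu\to0$, the matrix $M$ converges. In cases (i), (ii), (iii), its limit retains only the entries $\beta_1$, $\alpha$, $\beta_2$, respectively.

Fix a measurable partition $D=D_1\cup\dots\cup D_k$ such that $\mu D_i$ contains the $\rho$-neighbourhood of $X_i$. Functions on $D$ are extended by zero, and $h_i$ denotes $h\mathbf 1_{D_i}$. For $\xi\in X$ put

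$$
\zeta_i=\xi_i/\mu,\qquad \omega(x)=\omega_\xi(x)=(1+|x-\zeta_i|)^{-1}\quad\text{for }x\in D_i .
$$

Then $D_i$ contains the ball of radius $\rho/\mu$ about $\zeta_i$, and $\mu\le C\omega$ on $D$. Let $G$ denote the Green operator of $D$. Both $G$ and $I$ act componentwise on pairs.

**Lemma 3.** *Let $s>2$, $s\ne N$ and $s'=\min\{s,N\}-2$. If $|h|\le\omega^s$, then*
$$|Ih_i|\le C(1+|x-\zeta_i|)^{-s'}\ \text{ in }\mathbb R^N,\qquad |Gh_i-Ih_i|\le C\mu^{s'}\ \text{ in }D.$$
*In particular, $Gh_j=\delta_{ij}Ih_i+O(\mu^{s'})$ on $D_i$, and $|Gh|\le C\omega^{s'}$.*

*Proof.* The first bound follows from Newton's formula $I\psi(x)=c_N\int\psi(y)\max\{|x|,|y|\}^{2-N}dy$ for the radial function $\psi=(1+|y|)^{-s}$. The function $Ih_i-Gh_i$ is harmonic in $D$ and equals $Ih_i=O(\mu^{s'})$ on $\partial D$. The maximum principle gives the second bound. ∎

By (3) we can fix $\nu$ with

$$N-4<\nu<\kappa,\qquad \nu q>N+2.$$

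Since $N\ge8$, we also have $2\nu>N$. For $w=(f,g)\in L^\infty(D)^2$ set

$$
\|w\|_\xi=\max\big\{\|\omega^{-\nu-2}f\|_\infty,\ \|\omega^{-N-2}g\|_\infty\big\}.
$$

If $|z|\le\omega^\nu$, then $\mu^\kappa|Mz|\le C\mu^{\kappa-4}\omega^{\nu+4}$. Lemma 3 then gives $|\mu^\kappa GMz|\le C\mu^{\kappa-4}\omega^{N-2}$. Hence, for small $\mu$, the series

$$Kw=\sum_{j\ge0}(\mu^\kappa GM)^jGw$$

converges. Its sum $z=Kw$ solves $-\Delta z=w+\mu^\kappa Mz$ with zero boundary values. Moreover,

$$
|Gf|\le C\|w\|_\xi\,\omega^\nu,\qquad |Gg|\le C\|w\|_\xi\,\omega^{N-2},\qquad |Kw-Gw|\le C\mu^{\kappa-4}\|w\|_\xi\,\omega^{N-2}. \tag{11}
$$

The operators $G$ and $M$, and therefore $K$, are symmetric for the bilinear form $\langle(f,g),(u,v)\rangle=\int(fv+gu)$. Since $K=G+\mu^\kappa GMK$,

$$
Q(w):=\tfrac12\langle w,Kw\rangle=\int f\,Gg+\mu^\kappa P(w),\qquad P(w):=\tfrac12\langle Gw,MKw\rangle. \tag{12}
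$$

By (11) and $2\nu>N$, the quadratic form $P$ satisfies $|P(w)|\le C\|w\|_\xi^2$.

**Limits.** We will consider sequences $\varepsilon_n\to0$, $\Omega_n\in\mathcal O$, $\xi^n\in X$, and usually omit $n$. We write "$h\to h^\infty$ at $\zeta_i$" if $h(\cdot+\zeta_i)\to h^\infty$ locally uniformly. We write "$h\rightharpoonup h^\infty$ at $\zeta_i$" if $h_i(\cdot+\zeta_i)\to h^\infty$ weak-$*$ in $L^\infty(\mathbb R^N)$.

If $\|w\|_\xi$ is bounded, then

$$
w\rightharpoonup w^\infty\text{ at }\zeta_i\quad\Longrightarrow\quad Iw_i,\ Gw,\ Kw\to Iw^\infty\text{ at }\zeta_i. \tag{13}
$$

Indeed, the translates of $Iw_i$ converge pointwise, because $\Gamma(x-\cdot)(1+|\cdot|)^{-\nu-2}$ is integrable. Their gradients are uniformly bounded, so the convergence is locally uniform. Lemma 3 and (11) give the other two limits.

## 3. The remainder

For $w=(f,g)$ define

$$
R(w)=\frac1{p+1}\int_{\mathbb R^N}\Big(\sum_i|Ig_i|^{p+1}-|Gg|^{p+1}\Big)-\mu^\kappa P(w).
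$$

**Lemma 4.** *Along a sequence with $\|w\|_\xi$ bounded, $R(w)=O(\mu^\kappa)$. If also $w\rightharpoonup(V_{d_i,y_i}^p,U_{d_i,y_i}^q)$ at $\zeta_i$ for every $i$, and $d^n\to d$, then*
$$R(w)=\mu^\kappa\big(W_\Omega(d^n,\xi)+o(1)\big).$$

*Proof.* Return to the original variable by setting

$$
A_i(x)=\mu^{2-N}(Ig_i)(x/\mu)=\int\Gamma(x-\mu y)g_i(y)\,dy,
$$
$$
H_i(x)=\mu^{2-N}(Gg_i)(x/\mu)=\int G_\Omega(x,\mu y)g_i(y)\,dy.
$$

By (3), the integral in $R(w)$ equals $\mu^\kappa\int\big(\sum_i|A_i|^{p+1}-|\sum_iH_i|^{p+1}\big)$. We have $H_i=0$ outside $\Omega$, and Lemma 3 gives

$$|A_i|\le C|x-\xi_i|^{2-N}\ \text{ in }\mathbb R^N,\qquad |H_i-A_i|\le C\ \text{ in }\Omega .$$

The functions $m_i\Gamma(\cdot-\xi_i)$ and $m_iG_\Omega(\cdot,\xi_i)$ have the same three properties. The points $\xi_i$ are uniformly separated, so the leading singularity at each of them cancels. Thus both our integrand and the integrand in (8) are bounded in absolute value by

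$$
C\sum_i\min\big\{|x-\xi_i|^{-(N-2)p},\ |x-\xi_i|^{-(N-2)(p+1)}\big\}. \tag{14}
$$

This is integrable because $(N-2)p<N<(N-2)(p+1)$. Since $P(w)$ is bounded, the first assertion follows.

For the second assertion, (13) shows that $Gw$ and $Kw$ tend to $(U_{d_i,y_i},V_{d_i,y_i})$ at $\zeta_i$. Dominated convergence, with majorant $C\omega^{2\nu}$, gives $P(w)\to B\sum_id_i^\sigma$.

By (14), it remains to show that the difference of the two integrands tends to zero uniformly on $\{x:\min_i|x-\xi_i|\ge\delta\}$, for each $\delta\in(0,\rho)$. For such $x$, the interior gradient estimate for harmonic functions gives

$$|G_\Omega(x,\mu y)-G_\Omega(x,\xi_i)|\le C_\delta\,\mu|y-\zeta_i|\qquad\text{if }\mu|y-\zeta_i|\le\delta/2 .$$

For the other $y$ we have $|g_i(y)|\le C_\delta\mu^{N+2}$. Also $\int|y-\zeta_i||g_i|\,dy\le C$ and $\int_D\big(G_\Omega(x,\mu y)+G_\Omega(x,\xi_i)\big)dy\le C_\delta\mu^{-N}$. Hence

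$$H_i(x)=G_\Omega(x,\xi_i)\int g_i+O_\delta(\mu).$$

The same argument gives $A_i(x)=\Gamma(x-\xi_i)\int g_i+O_\delta(\mu)$. Finally, $\int g_i$ and $m_i=\int U^q_{d_i^n,0}$ have the same limit. ∎

## 4. Proof of Theorem 2

### The variational problem

For $(d,\xi)\in Z$ define a *test pair* $\hat w=(\hat f,\hat g)$ by

$$\hat g=\sum_i\mathbf 1_{D_i}U_{d_i,\zeta_i}^q,\qquad \hat f=(G\hat g)^p .$$

By (3), (4) and Lemma 3, we can fix $\Lambda$, independent of $\varepsilon$ and $\Omega$, such that

$$\|\hat w\|_\xi\le\Lambda,\qquad \Big\|\sum_i\mathbf 1_{D_i}\big(V_{d_i,\zeta_i}^p,U_{d_i,\zeta_i}^q\big)\Big\|_\xi\le\frac\Lambda2\qquad\text{for all }(d,\xi)\in Z.$$

Define the convex sets $\mathcal C_\xi$ and the admissible class $\mathcal A$ by

$$
\mathcal C_\xi=\big\{w:\|w\|_\xi\le\Lambda,\ \ \|g_i\|_b^b\le E\ \text{ for all }i\big\},
$$
$$
\mathcal A=\Big\{w\in\bigcup_{\xi\in X}\mathcal C_\xi:\ \int g_i\ge0\ \text{ for all }i\Big\}.
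$$

We call the pointwise bounds expressed by $\|w\|_\xi\le\Lambda$ the *barrier*. All test pairs belong to $\mathcal A$.

We will maximize over the amplitude of each bubble. For $t\in(0,\infty)^k$ put

$$
t\cdot w=\sum_i(t_i^pf_i,\ t_ig_i),\qquad F(w)=\frac1a\|f\|_a^a-Q(w),\qquad \varphi(t,w)=\frac Eb\sum_it_i^b+F(t\cdot w).
$$

By (12),

$$
\varphi(t,w)=\sum_i\Big(\frac Ebt_i^b+\frac{t_i^{p+1}}a\|f_i\|_a^a\Big)-\sum_{i,j}t_i^pt_j\int f_i\,Gg_j-\mu^\kappa P(t\cdot w). \tag{15}
$$

The model for this function is

$$\varphi_0(t)=E\sum_i\Big(\frac{t_i^b}b-\frac{t_i^{p+1}}{p+1}\Big).$$

Since $b<2<p+1$, it has a nondegenerate maximum at $\mathbf 1=(1,\dots,1)$, with value $c_*=2kE/N$. Fix a small closed cube $T$ centred at $\mathbf 1$ on which its Hessian is negative definite, and set

$$\Phi(w)=\max_{t\in T}\varphi(t,w).$$

For $w\in\mathcal A$, the function $t\mapsto P(t\cdot w)$ is a combination of finitely many fixed monomials with bounded coefficients. It is therefore bounded in $C^2(T)$.

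For fixed small $\varepsilon$ and fixed $\Omega$, the class $\mathcal A$ is sequentially weak-$*$ compact in $L^\infty(D)^2$. The operators $G$ and $K$ turn weak-$*$ convergent sequences into uniformly convergent ones. Thus each $\varphi(t,\cdot)$, and hence $\Phi$, is sequentially lower semicontinuous. So **$\Phi$ attains its minimum on $\mathcal A$.**

The key to the minimizers is the following identity, which is a rearrangement of the definitions:

$$
\begin{aligned}
\varphi(\mathbf 1,w)=c_*+R(w)&+\int_D\Big(\frac{|f|^a}a+\frac{|Gg|^{p+1}}{p+1}-f\,Gg\Big)\\
&+\frac1{p+1}\sum_i\Big(E-\|Ig_i\|_{p+1}^{p+1}\Big).
\end{aligned}\tag{16}
$$

On $\mathcal A$ the last two terms are nonnegative, by Young's inequality and by (5). We call them the *deficits*.

For each $(\varepsilon,\Omega)$ choose a minimizer $w$ and a maximizer $t\in T$ of $\varphi(\cdot,w)$. We claim that $K(t\cdot w)$ is the required solution of (10). By the usual contradiction argument, it suffices to take arbitrary sequences $\varepsilon_n\to0$, $\Omega_n\in\mathcal O$, and to prove the conclusions along a subsequence, with a constant in (6) that does not depend on the sequence. We pass to subsequences freely.

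### Step 1. Upper bound

We show that

$$
\min_{\mathcal A}\Phi\le c_*+\mu^\kappa\big(\inf_ZW_\Omega+o(1)\big). \tag{17}
$$

By (14), $W_\Omega$ is uniformly bounded on $Z$. Choose $(d,\xi)\in Z$ with $W_\Omega(d,\xi)=\inf_ZW_\Omega+o(1)$. We may assume that $d$ converges. Let $\hat w$ be the corresponding test pair, and write $U_i=U_{d_i,\zeta_i}$, $V_i=V_{d_i,\zeta_i}$ in this step.

The first deficit of $\hat w$ vanishes. For the second, convexity and $I(V_i^p)=U_i$ give

$$
E-\|I\hat g_i\|_{p+1}^{p+1}\le(p+1)\int V_i^p(V_i-I\hat g_i)=(p+1)\int_{\mathbb R^N\setminus D_i}U_i^{q+1}=O(\mu^{Np})=o(\mu^\kappa).
$$

Thus (16) and Lemma 4 yield $\varphi(\mathbf 1,\hat w)=c_*+\mu^\kappa(\inf_ZW_\Omega+o(1))$.

Next we maximize over $T$. The function $V_i-I\hat g_i$ lies between $0$ and $V_i$, and is harmonic for $|x-\zeta_i|<\rho/\mu$. It is therefore $O(\mu^{N-2})$ everywhere. By Lemma 3, $G\hat g_j=\delta_{ij}V_i+O(\mu^{N-2})$ on $D_i$. Consequently,

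$$
\int\hat f_i\,G\hat g_j=\delta_{ij}\int_{D_i}V_i^{p+1}+O\Big(\mu^{N-2}\int_D\omega^{(N-2)p}\Big)=\delta_{ij}E+O(\mu^\kappa).
$$

Summing over $j$ gives $\|\hat f_i\|_a^a=E+O(\mu^\kappa)$. By (15), $\varphi(\cdot,\hat w)=\varphi_0+\mu^\kappa\psi$ with $\psi$ bounded in $C^1(T)$. Any maximizer $\hat t$ therefore tends to $\mathbf 1$, and

$$\Phi(\hat w)\le c_*+\mu^\kappa\psi(\hat t)=\varphi(\mathbf 1,\hat w)+o(\mu^\kappa).$$

This proves (17).

### Step 2. Shape and location of the minimizer

Let $w=(f,g)$ be the minimizer, and take any $\xi\in X$ with $w\in\mathcal C_\xi$. We may assume that $w\rightharpoonup(f_i^\infty,g_i^\infty)$ at $\zeta_i$ for each $i$. Since $\varphi(\mathbf 1,w)\le\Phi(w)$ and $R(w)=O(\mu^\kappa)$, (16) and (17) show that both deficits tend to zero.

By (13), Lemma 3 and dominated convergence, the second deficit gives $\|Ig_i^\infty\|_{p+1}^{p+1}=E$. Also $\|g_i^\infty\|_b^b\le E$ and $\int g_i^\infty\ge0$. By (5),

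$$g_i^\infty=U_{d_i,y_i}^q\qquad\text{for some }d_i>0,\ y_i\in\mathbb R^N.$$

Since $\|g_i\|_b^b\le E=\|g_i^\infty\|_b^b$, the translates of $g_i$ converge strongly in $L^b$.

Now $Gg\to V_{d_i,y_i}$ at $\zeta_i$, with $|Gg|\le C\omega^{N-2}$ and $|f|\le\Lambda\omega^{\nu+2}$. The first deficit, restricted to $D_i$, therefore gives

$$
\lim\frac1a\|f_i\|_a^a=\int f_i^\infty V_{d_i,y_i}-\frac E{p+1}\le\frac1a\|f_i^\infty\|_a^a .
$$

The last step is Young's inequality, and weak lower semicontinuity forces equality. Hence $f_i^\infty=V_{d_i,y_i}^p$ and $\|f_i\|_a^a\to E$. By Lemma 3 we also have $\int f_i\,Gg_j\to\delta_{ij}E$.

This has two consequences. First, (15) shows that $\varphi(\cdot,w)\to\varphi_0$ in $C^2(T)$. So for large $n$ **the maximizer $t$ is unique, and $t\to\mathbf 1$.**

Second, (16) and Lemma 4 give $\Phi(w)\ge c_*+\mu^\kappa(W_\Omega(d,\xi)+o(1))$. Comparing with (17) and using (9), we obtain

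$$
W_\Omega(d,\xi)\le\inf_ZW_\Omega+o(1),\qquad (d,\xi)\in Z\ \text{ for large }n. \tag{18}
$$

### Step 3. The variational inequality

Put $\tilde w=(\tilde f,\tilde g)=t\cdot w$ and $(u,v)=K\tilde w$. By (11) and (13),

$$
|u|\le C\omega^\nu,\qquad |v|\le C\omega^{N-2},\qquad (u,v)\to(U_{d_i,y_i},V_{d_i,y_i})\ \text{ at }\zeta_i. \tag{19}
$$

Fix a large $n$ and $w'\in\mathcal C_\xi$. Step 2 gives $\int g_i>0$, so $w^s=w+s(w'-w)$ lies in $\mathcal A$ for small $s>0$. Let $t^s$ maximize $\varphi(\cdot,w^s)$. By uniqueness of $t$, we have $t^s\to t$ as $s\to0$. Moreover,

$$0\le\Phi(w^s)-\Phi(w)\le\varphi(t^s,w^s)-\varphi(t^s,w)=F(t^s\cdot w^s)-F(t^s\cdot w).$$

The functional $F$ is $C^1$ on $L^\infty(D)^2$. Dividing by $s$ and letting $s\to0$ gives

$$
\int(\tilde f^{\langle1/p\rangle}-v)(f'-\tilde f)-\int u\,(g'-\tilde g)\ge0\qquad\text{for all }(f',g')\in t\cdot\mathcal C_\xi .
$$

We may vary $f'$ and each $g_i'$ separately. The only constraint on $f'$ is pointwise. The function $\tilde g_i$ maximizes $\int_{D_i}ug'$ under a pointwise constraint and the convex constraint $\|g'\|_b^b\le t_i^bE$, which $g'=0$ satisfies strictly.

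By the Lagrange multiplier rule for convex problems, there is $\lambda_i\ge0$ such that $\tilde g_i$ maximizes $\int_{D_i}\big(ug'-\frac{\lambda_i}b|g'|^b\big)$ under the pointwise constraint alone. Moreover, $\lambda_i=0$ unless $\|g_i\|_b^b=E$. Thus, almost everywhere in $D_i$,

$$
\begin{aligned}
|\tilde f|^{1/p}&\le|v|,&&\text{and}\quad \tilde f^{\langle1/p\rangle}=v\ \text{ where }|f|<\Lambda\omega^{\nu+2},\\
\lambda_i|\tilde g|^{1/q}&\le|u|,&&\text{and}\quad \lambda_i\tilde g^{\langle1/q\rangle}=u\ \text{ where }|g|<\Lambda\omega^{N+2}.
\end{aligned}\tag{20}
$$

We claim that $\lambda_i\to1$. By Step 2 we may assume that $g(\zeta_i+y)\to U_{d_i,y_i}^q(y)$ for almost every $y$. Since $\kappa q>N+2$, this limit is less than $\Lambda(1+|y|)^{-N-2}$ when $|y|$ is large. For almost every such $y$, the last equality in (20) holds at $\zeta_i+y$ for all large $n$. There both $\tilde g^{\langle1/q\rangle}$ and $u$ tend to $U_{d_i,y_i}(y)>0$. The claim follows.

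### Step 4. Recentring the barrier

Put $\xi_i'=\xi_i+\mu y_i$. By (18) and $Z\subset\operatorname{int}\mathcal P$, we have $\xi'\in X$ for large $n$. Write $x\in D_i$ as $x=\zeta_i+y_i+y$, so that $\omega_{\xi'}(x)=(1+|y|)^{-1}$.

Since $t_i\to1$ and $\lambda_i\to1$, (20) gives

$$|f|\le(1+o(1))|v|^p,\qquad |g|\le(1+o(1))|u|^q.$$

With (19), this yields, for a constant independent of $n$,

$$
(1+|y|)^{\nu+2}|f(x)|\le C(1+|y|)^{\nu-\kappa},\qquad (1+|y|)^{N+2}|g(x)|\le C(1+|y|)^{N+2-\nu q}.
$$

Both exponents on the right are negative. Hence both left sides are at most $\Lambda/2$ for $y$ outside a fixed ball. On that ball, $(u,v)(x)\to(U_{d_i,0},V_{d_i,0})(y)$ uniformly. By (18) and the choice of $\Lambda$, both left sides are at most $\Lambda/2+o(1)$ there. Therefore

$$\|w\|_{\xi'}<\Lambda\qquad\text{for large }n.$$

In particular $w\in\mathcal C_{\xi'}$. So Steps 2 and 3 apply with $\xi'$ in place of $\xi$, with the same $w$, $t$ and $d$, and now with $y_i=0$. We make this replacement. The barrier is then nowhere touched, and both equalities in (20) hold almost everywhere in $D_i$.

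### Step 5. Conclusion

Since $t$ is an interior maximizer,

$$
0=t_i\,\partial_{t_i}\varphi(t,w)=Et_i^b+p\int(\tilde f^{\langle1/p\rangle}-v)\tilde f_i-\int u\,\tilde g_i=t_i^b\big(E-\lambda_i\|g_i\|_b^b\big).
$$

Thus $\lambda_i>0$, so $\|g_i\|_b^b=E$, and so $\lambda_i=1$. Hence $\tilde w=(v^{\langle p\rangle},u^{\langle q\rangle})$, and $z=(u,v)=K\tilde w$ solves (10). It is bounded, so $L^r$ and Schauder estimates give $z\in C^2(\overline D)^2$.

By (19), $|\tilde f|=|v|^p\le C\omega^{\kappa+2}$. Lemma 3 and (11) then improve the bound on $u$ to $|u|\le C\omega^\kappa$. Together with (4) and the bound on $v$, this is (6), with a constant independent of the sequence.

In the rescaled variables, (7) says that the remainders tend to zero in the same six norms, without the powers of $\mu$. By (19) and (10), the remainders and their Laplacians tend to zero at every $\zeta_i$. They obey

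$$|r|\le C\omega^\kappa,\quad |s|\le C\omega^{N-2},\quad |\Delta r|\le C\omega^{\kappa+2},\quad |\Delta s|\le C(\omega^{\kappa q}+\omega^{2\kappa}),$$

because $\mu^\kappa|Mz|\le C\omega^{2\kappa}$. These bounds give uniform convergence and, by dominated convergence, the rest of (7). The assertions about $(d,\xi)$ are (18).

### Step 6. Positivity

Let $\beta_1,\beta_2\ge0$, so that the off-diagonal entries of $M$ are nonnegative. Then $K$ preserves nonnegativity. Indeed, let $z=Kw$ with $w\ge0$, and test each equation with the negative part of its own unknown. By Poincaré's inequality,

$$\|\nabla z^-\|_2^2\le C\mu^\kappa\|z^-\|_2^2\le C\mu^{\kappa-2}\|\nabla z^-\|_2^2 ,$$

so $z^-=0$ for small $\mu$.

Write $|w|=(|f|,|g|)$. For every $w$ we now have $Q(|w|)-Q(w)=2\langle w^+,Kw^-\rangle\ge0$, and hence $\Phi(|w|)\le\Phi(w)$. Also $|w|\in\mathcal A$ whenever $w\in\mathcal A$. We may therefore choose the minimizer nonnegative at the outset.

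Then $u,v\ge0$, both are nonzero, and both are supersolutions of $-\Delta+C$. The strong maximum principle gives $u,v>0$. This completes the proof of Theorem 2. ∎

## 5. Proof of Theorem 1

**(a)** For one bubble in a smooth bounded domain $O$, formula (8) reads

$$
W_O(d,\xi)=d^\kappa\tau_O(\xi)-Bd^\sigma,\qquad \tau_O(\xi)=\frac{(\int U^q)^{p+1}}{p+1}\int_{\mathbb R^N}\big(\Gamma(x-\xi)^{p+1}-G_O(x,\xi)^{p+1}\big)dx .
$$

The integrand is nonnegative. Keeping only the integral over $\mathbb R^N\setminus O$ gives

$$\tau_O(\xi)\ge c\operatorname{dist}(\xi,\partial O)^{-\kappa}.$$

Since $0<\sigma<\kappa$, the number $e_O=-\inf W_O$ is positive and finite.

On the set $\{W_O\le-e_O/2\}$ we have $Bd^\sigma\ge e_O/2$ and $d^{\kappa-\sigma}\tau_O(\xi)\le B$. So its closure $Z_O$ is a compact subset of $(0,\infty)\times O$. Choose a compact set $X_O\subset O$ with $Z_O\subset(0,\infty)\times\operatorname{int}X_O$. Taking $O=\Omega$, we may apply Theorem 2 with $\mathcal O=\{\Omega\}$, $X=X_\Omega$, $Z=Z_\Omega$ and $\gamma=e_\Omega/2$.

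**(b)** Choose $k$ of the domains and relabel them $O_1,\dots,O_k$. Set

$$X_i=X_{O_i},\quad Z=\prod_iZ_{O_i},\quad W^0(d,\xi)=\sum_iW_{O_i}(d_i,\xi_i),\quad e=\sum_ie_{O_i},\quad \gamma=\tfrac14\min_ie_{O_i}.$$

Then $\inf_ZW^0=-e$, and $W^0\ge-e+2\gamma$ on $\mathcal P\setminus Z$.

Let $\eta<1$, so that all $\Omega_\eta$ lie in a fixed ball $\mathcal B$. For $\xi_i\in X_i$ put $h=G_{\Omega_\eta}(\cdot,\xi_i)-G_{O_i}(\cdot,\xi_i)$. Then

$$0\le h\le\Gamma(\cdot-\xi_i)-G_{O_i}(\cdot,\xi_i)\le C.$$

The function $h$ is continuous, is harmonic in $\Omega_0$, and vanishes on $\{|x'|\ge\eta\}\setminus\Omega_0$. Since $|x'|^{3-N}$ is harmonic off the axis, the maximum principle in $\Omega_0\cap\{|x'|>\eta\}$ gives

$$h\le C\theta_\eta,\qquad \theta_\eta(x):=\min\{1,(\eta/|x'|)^{N-3}\}.$$

The functions $G_{O_i}(\cdot,\xi_i)$ have disjoint supports. Hence $W^0$ is given by (8) with $G_{O_i}(\cdot,\xi_i)$ in place of $G_\Omega(\cdot,\xi_i)$. By the mean value theorem,

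$$
0\le W^0-W_{\Omega_\eta}\le\delta(\eta)\sum_id_i^\kappa\ \text{ on }\mathcal P,\qquad \delta(\eta):=C\sup_{y\in\mathcal B}\int_{\mathcal B}\frac{\theta_\eta(x)\,dx}{|x-y|^{(N-2)p}} .
$$

Since $(N-2)p<N$, Hölder's inequality shows that $\delta(\eta)\to0$ as $\eta\to0$.

Once $\delta(\eta)\le\frac12\min_i\inf\tau_{O_i}$, every point of $\mathcal P$ with $W_{\Omega_\eta}\le0$ satisfies $\sum_id_i^\kappa\le C_1$, where $C_1$ is independent of $\eta$. Choose $\eta_0$ so that this holds, and also $C_1\delta(\eta)\le\gamma$, for all $\eta<\eta_0$. At each point of $\mathcal P\setminus Z$, either $W_{\Omega_\eta}>0$ or $W_{\Omega_\eta}\ge W^0-\gamma$. In both cases

$$W_{\Omega_\eta}\ge-e+\gamma\ge\inf_ZW_{\Omega_\eta}+\gamma .$$

Thus Theorem 2 applies to the whole family $\mathcal O=\{\Omega_\eta:0<\eta<\eta_0\}$, and gives an $\varepsilon_0$ independent of $\eta$.

Finally, take the smallest $\eta_0$ and $\varepsilon_0$ over the $\binom lk$ choices of domains. By (6) and (7), after decreasing $\varepsilon_0$ we have $\sup_{O_j}|u_\varepsilon|>1$ exactly for the chosen $O_j$. Different choices therefore give different solutions. The positivity statement is part of Theorem 2. ∎

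**Remarks.**

1. By the representation formula in [KP, Appendix A.2], $\tau_\Omega$ is a constant multiple of the function $\tilde\tau$ of that paper. In (a) we have $W_\Omega(d,\xi)\to\inf W_\Omega$. Hence $\tau_\Omega(\xi(\varepsilon))\to\inf\tau_\Omega$ and $d(\varepsilon)^{\kappa-\sigma}\to\sigma B/(\kappa\inf\tau_\Omega)$. We thus recover the blow-up rate and location found in [KP].
2. The method finds solutions associated with minima of $W_\Omega$, which is what the main theorems of [KP] require. It does not treat saddle points, and it gives no rate in (7). We do not address the supplementary results of [KP, Sections 7 and 8].

## References

[CK] W. Choi, S. Kim, *Asymptotic behavior of least energy solutions to the Lane–Emden system near the critical hyperbola*, J. Math. Pures Appl. 132 (2019); arXiv:1807.05596.

[D] J. M. Danskin, *The theory of max-min, with applications*, SIAM J. Appl. Math. 14 (1966), 641–664.

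[dPF] M. del Pino, P. Felmer, *Local mountain passes for semilinear elliptic problems in unbounded domains*, Calc. Var. Partial Differential Equations 4 (1996), 121–137.

[FKP] R. L. Frank, S. Kim, A. Pistoia, *Non-degeneracy for the critical Lane–Emden system*, Proc. Amer. Math. Soc. 149 (2021), 265–278.

[G] I. A. Guerra, *Solutions of an elliptic system with a nearly critical exponent*, Ann. Inst. H. Poincaré Anal. Non Linéaire 25 (2008), 181–200.

[GX] Y. Guo, C. Xuanyuan, *Infinitely many sign-changing solutions for critical Hamiltonian systems with linear perturbation*, arXiv:2607.08021.

[HMV] J. Hulshof, E. Mitidieri, R. van der Vorst, *Strongly indefinite systems with critical Sobolev exponents*, Trans. Amer. Math. Soc. 350 (1998), 2349–2365.

[HV] J. Hulshof, R. van der Vorst, *Asymptotic behaviour of ground states*, Proc. Amer. Math. Soc. 124 (1996), 2423–2431.

[KM] S. Kim, S.-H. Moon, *Asymptotic analysis on positive solutions of the Lane–Emden system with nearly critical exponents*, Trans. Amer. Math. Soc. 376 (2023).

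[KP] S. Kim, A. Pistoia, *Multiple blowing-up solutions to critical elliptic systems in bounded domains*, J. Funct. Anal. 281 (2021); arXiv:2004.09191.

[Lb] E. H. Lieb, *Sharp constants in the Hardy–Littlewood–Sobolev and related inequalities*, Ann. of Math. 118 (1983), 349–374.

[Ln] P.-L. Lions, *The concentration-compactness principle in the calculus of variations. The limit case, Part 1*, Rev. Mat. Iberoamericana 1 (1985), 145–201.

[MP] M. Musso, A. Pistoia, *Multispike solutions for a nonlinear elliptic problem involving the critical Sobolev exponent*, Indiana Univ. Math. J. 51 (2002), 541–579.

[T] B. Turkington, *On steady vortex flow in two dimensions, I*, Comm. Partial Differential Equations 8 (1983), 999–1030.

[W] X.-J. Wang, *Sharp constant in a Sobolev inequality*, Nonlinear Anal. 20 (1993), 261–268.
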